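# A short proof of Abe's rigidity theorem for Beltrami fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be a Beltrami field whose proportionality factor $f$ is invariant under a Killing field $K$, and let $w=[K,u]$. We observe that $|w|^2=\operatorname{div}\big((K\cdot u)\,w\big)$ wherever $\nabla f\ne0$. Integrating this identity proves the cylindrical and toroidal cases of Abe's rigidity theorem at once, and also gives a helical version. We include an elementary proof of the unique continuation needed at the end.

## 1. Introduction

We consider Beltrami fields, that is, solutions of

$$
\operatorname{curl}u=fu,\qquad \operatorname{div}u=0\qquad\text{in }\mathbb R^3. \tag{1}
$$

A level set of $f$ is *regular* if $\nabla f\neq0$ on it. Write $(r,\theta,z)$ for cylindrical coordinates.

**Theorem 1** (Abe [1, Theorem 1.2]). *Let $f\in C^{2+\mu}(\mathbb R^3)$ with $0<\mu<1$.*

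*(i) If $f=f(r,\theta)$ has a regular level set diffeomorphic to a cylinder, then every bounded solution of (1) is translationally symmetric.*

*(ii) If $f=f(r,z)$ has a regular level set diffeomorphic to a torus, then every solution of (1) is rotationally symmetric.*

As in [1] and [5], solutions are of class $C^{3+\mu}$, by standard interior regularity for $-\Delta u=\nabla f\times u+f^2u$. We use only that $u\in C^2$.

### Previous work

Enciso and Peralta-Salas [5] rewrote (1) as a constrained evolution equation for a 1-form on the level surfaces of $f$. They deduced that $u\equiv0$ if $f$ has a regular level set diffeomorphic to a sphere. Abe's proof of Theorem 1 builds on their formulation and has five stages:

1. Construct coordinates from the flow of $\nabla f/|\nabla f|^2$ and derive the constrained evolution equation.
2. Compute the induced metrics in each of the two geometries, obtaining an elliptic equation on each level surface for $u^z$ or $ru^\theta$.
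3. Show that its solutions are constant. On the torus this is integration by parts. On the cylinder it uses the Liouville theorem for uniformly elliptic equations in divergence form.
4. Reconstruct $u$ in each case to obtain symmetry on an open set.
5. Apply the unique continuation theorem for $|\Delta w|\le C|w|$.

I know of no other proof of Theorem 1. Related work treats the local solvability of (1) by moving frames [4], Morse factors [7], and weighted harmonic forms on invariant tori of steady Euler flows [8].

### What is new

We replace stages 1–4 by one pointwise identity in Cartesian coordinates and one integration. The proof needs no adapted coordinates, evolution equation, elliptic theory on surfaces, or separation into cases. For stage 5 we give a short direct argument, so for $C^2$ solutions the whole proof uses only calculus.

The same argument proves a more general statement. Fix $(a,b)\ne(0,0)$, let $R_\vartheta$ be the rotation by the angle $\vartheta$ about the $x_3$-axis, and put

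$$
K(x)=a\,e_3\times x+b\,e_3,\qquad g_t(x)=R_{at}x+bt\,e_3 .
$$

The flow $g_t$ of $K$ consists of translations if $a=0$, rotations if $b=0$, and screw motions otherwise.

**Theorem 2.** *Let $f\in C^1(\mathbb R^3)$ be invariant under $g_t$. Let $S$ be a connected component of a level set $f^{-1}(c)$ such that $\nabla f\ne0$ on $S$ and $S=\bigcup_{t\in\mathbb R}g_t(S_0)$ for some compact set $S_0$. Let $u\in C^2$ solve (1), and suppose that $K\cdot u$ is bounded on $\{x:\operatorname{dist}(x,S)\le\varepsilon\}$ for some $\varepsilon>0$. Then*

$$
u(g_tx)=R_{at}\,u(x)\qquad\text{for all }x\in\mathbb R^3,\ t\in\mathbb R .
$$

**Theorem 2 implies Theorem 1.** Let $S$ be the given level set.

In case (i), take $K=e_3$. Then $S=\gamma\times\mathbb R$, where $\gamma$ is a connected one-dimensional manifold without boundary. Since a cylinder is not simply connected, $\gamma$ is a closed curve. Take $S_0=\gamma\times\{0\}$. The function $K\cdot u=u_3$ is bounded by hypothesis.

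In case (ii), take $K=e_3\times x$ and $S_0=S$. The function $K\cdot u$ is bounded near $S$ because $S$ is compact. ∎

## 2. Proof of Theorem 2

Set

$$
h=K\cdot u,\qquad w=(K\cdot\nabla)u-(u\cdot\nabla)K .
$$

The fields $u^t(x)=R_{-at}\,u(g_tx)$ satisfy $\partial_tu^t(x)=R_{-at}\,w(g_tx)$. It therefore suffices to show that $w\equiv0$.

### Step 1. The identity

Orientation-preserving isometries commute with curl and div, and $f\circ g_t=f$. So every $u^t$ solves (1) with the same factor $f$. Differentiating at $t=0$ shows that $w\in C^1$ also solves (1).

Every $C^1$ solution $v$ of (1) satisfies $v\cdot\nabla f=\operatorname{div}(fv)=\operatorname{div}\operatorname{curl}v=0$, in distributions and hence pointwise. Together with the invariance of $f$, this gives

$$
u\cdot\nabla f=w\cdot\nabla f=K\cdot\nabla f=0. \tag{2}
$$

Since $\partial_iK_j=-\partial_jK_i$, we have, summing over $j$,

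$$
\partial_ih=\big(K_j\partial_ju_i-u_j\partial_jK_i\big)+K_j\big(\partial_iu_j-\partial_ju_i\big).
$$

In vector form,

$$
\nabla h=w+K\times\operatorname{curl}u=w+f\,K\times u. \tag{3}
$$

Where $\nabla f\ne0$, the three vectors $u,w,K$ lie in one plane by (2), so $w\cdot(K\times u)=0$. Take the scalar product of (3) with $w$ and use $\operatorname{div}w=0$:

$$
\boxed{\ \operatorname{div}(hw)=|w|^2\quad\text{wherever }\nabla f\ne0.\ } \tag{4}
$$

### Step 2. A cutoff

Let $Q$ and $N$ be the closed $\varepsilon$-neighbourhoods of $S_0$ and $S$, so that $N=\bigcup_t g_t(Q)$. By the implicit function theorem and the compactness of $S_0$, we may decrease $\varepsilon$ so that $\nabla f\ne0$ on $Q$ and $f\ne c$ on $Q\setminus S$. Then $|f-c|\ge\delta$ on the compact set $Q\cap\partial N$, for some $\delta>0$. By invariance, $\nabla f\ne0$ on $N$ and $|f-c|\ge\delta$ on $\partial N$.

Choose a smooth $\varphi:\mathbb R\to[0,1]$ supported in $[c-\delta/2,\,c+\delta/2]$ with $\varphi(c)=1$. Put $\eta=\varphi(f)$ on $N$ and $\eta=0$ elsewhere. Since $\eta$ vanishes near $\partial N$, it is $C^1$. By (2), $w\cdot\nabla\eta=0$. Hence (4) gives

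$$
\operatorname{div}(\eta hw)=\eta|w|^2\qquad\text{on all of }\mathbb R^3. \tag{5}
$$

### Step 3. Integration

The flow $g_t$ preserves the distance to the $x_3$-axis, so $N$ lies within a bounded distance of that axis. We may therefore define

$$
F(z)=\int_{\{x_3=z\}}\eta\,h\,w_3\,dx_1dx_2 .
$$

Integrating (5) over a horizontal plane gives

$$
F'(z)=\int_{\{x_3=z\}}\eta\,|w|^2\,dx_1dx_2\ \ge0 . \tag{6}
$$

Since $h$ is bounded on $N$, the Cauchy–Schwarz inequality yields

$$
F(z)^2\le\Big(\int_{\{x_3=z\}}\eta h^2\,dx_1dx_2\Big)F'(z)\le C\,F'(z), \tag{7}
$$

with $C>0$ independent of $z$.

Suppose $F(z_0)>0$. On $[z_0,\infty)$ the function $1/F$ is then positive and has derivative at most $-1/C$, which is impossible. The same argument applied to $-F(-z)$ excludes $F(z_0)<0$. Thus $F\equiv0$, and (6) gives $\eta|w|^2\equiv0$.

So $w$ is a solution of (1) that vanishes on the nonempty open set $\{\eta>0\}$. By unique continuation (Lemma 3 below), $w\equiv0$. ∎

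## 3. Unique continuation

The following fact is classical; see [3] for a much more general result. For completeness we prove it by the logarithmic convexity method of Agmon and Nirenberg [2].

**Lemma 3.** *Let $f$ be continuous. A solution $w\in C^1(\mathbb R^3;\mathbb R^3)$ of (1) that vanishes on a ball vanishes identically.*

*Proof.* Place the origin at the centre of the ball. Define

$$
(Av)_i=\sum_j\Omega_{ij}v_j,\qquad \Omega_{ij}=x_j\partial_i-x_i\partial_j .
$$

The operators $\Omega_{ij}$ generate rotations. They therefore commute with dilations, act on functions on the unit sphere $\mathbb S^2$, and are skew-symmetric in $L^2(\mathbb S^2)$. Since also $\Omega_{ij}=-\Omega_{ji}$, the operator $A$ is symmetric on $C^1$ fields for the inner product $\langle\cdot,\cdot\rangle$ of $L^2(\mathbb S^2;\mathbb R^3)$. Expanding the definition and using (1),

$$
Aw=(x\cdot\nabla)w+x\times\operatorname{curl}w-x\operatorname{div}w=(x\cdot\nabla)w+f\,x\times w. \tag{8}
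$$

Put $W(s)(\omega)=w(e^s\omega)$ for $\omega\in\mathbb S^2$, and let $H(s)=\|W(s)\|^2$. Then $H(s)=0$ for all sufficiently negative $s$. Suppose that $H(s_1)>0$, and let $s_0$ be the largest zero of $H$ below $s_1$. Put $M=e^{s_1}\max_{|x|\le e^{s_1}}|f|$. By (8), for $s\le s_1$,

$$
\langle W,\,AW-W'\rangle=0,\qquad \|AW-W'\|^2\le M^2H .
$$

The first relation gives

$$
H'=2\langle W,W'\rangle=2\langle W,AW\rangle=\langle W,\,AW+W'\rangle .
$$

By the symmetry of $A$,

$$
\langle W(t),AW(t)\rangle-\langle W(s),AW(s)\rangle=\langle W(t)-W(s),\,AW(t)+AW(s)\rangle ,
$$

so $H\in C^2$ and $H''=4\langle W',AW\rangle$. On $(s_0,s_1]$, Cauchy–Schwarz now gives

$$
H''=\|AW+W'\|^2-\|AW-W'\|^2\ \ge\ \frac{(H')^2}{H}-M^2H .
$$

That is, $(\log H)''\ge-M^2$. By Taylor's formula at $s_1$, the function $\log H$ is bounded below on $(s_0,s_1]$. This contradicts $H(s_0)=0$. ∎

## 4. Remarks

**1. The two original cases.** Step 3 is even shorter if the cases of Theorem 1 are taken separately. For the torus, $\eta$ has compact support, so (5) gives $\int\eta|w|^2=0$ at once. For the cylinder, $h=u_3$ and $w=\partial_3u$, and (6) says that

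$$
E(z)=\int_{\{x_3=z\}}\eta\,u_3^2\qquad\text{satisfies}\qquad E''(z)=2\int_{\{x_3=z\}}\eta\,|\partial_3u|^2 .
$$

The elliptic Liouville theorem used in [1] is thus replaced by the fact that a bounded convex function on $\mathbb R$ is constant.

**2. Sublinear growth suffices.** In Theorem 1(i), boundedness of $u$ can be replaced by the condition $u_3=o(|x_3|)$ as $|x_3|\to\infty$, uniformly on $N$. Indeed, $E'=2F$, so the first inequality in (7) reads $(E')^2\le2EE''$. Together with $E''\ge0$, this shows that $\sqrt{1+E}$ is convex. It is also $o(|z|)$, hence constant. So $E''\equiv0$, and the proof ends as before.

**3. Helical symmetry.** Let $ab\neq0$, and suppose that the invariant factor $f$ has a regular level surface obtained by applying the screw motion $g_t$ to a closed curve in $\{x_3=0\}$. Since $|K|$ is bounded at bounded distance from the axis, Theorem 2 shows that every bounded $C^2$ solution of (1) is helically symmetric. Theorem 1 does not cover this case.

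**4. Sources of the ideas.** The choice of $K\cdot u$ as the key scalar is Abe's [1], and (4) can be viewed as a coordinate-free energy form of his surface equation. The strategy of proving vanishing near one level surface and then applying unique continuation comes from [5] and [1]. Formula (3) is Cartan's formula for the Lie derivative. Its special case $w=0$ is a standard tool for Beltrami fields already known to be symmetric; see, for example, [6]. Differential inequalities such as (7) are familiar from Saint-Venant type estimates in cylinders. The simplification here comes from using $w=[K,u]$, itself a Beltrami field, as the multiplier in (3), so that coplanarity removes the term containing $f$.

## References

[1] K. Abe, *Rigidity of Beltrami fields with a non-constant proportionality factor*, J. Math. Phys. **63** (2022), 041507; arXiv:2108.03870. Theorem numbering follows the arXiv version.

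[2] S. Agmon and L. Nirenberg, *Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space*, Comm. Pure Appl. Math. **20** (1967), 207–229.

[3] N. Aronszajn, A. Krzywicki and J. Szarski, *A unique continuation theorem for exterior differential forms on Riemannian manifolds*, Ark. Mat. **4** (1962), 417–453.

[4] J. N. Clelland and T. Klotz, *Beltrami fields with nonconstant proportionality factor*, Arch. Ration. Mech. Anal. **236** (2020), 767–800.

[5] A. Enciso and D. Peralta-Salas, *Beltrami fields with a nonconstant proportionality factor are rare*, Arch. Ration. Mech. Anal. **220** (2016), 243–260.

[6] W. Gerner, *Existence and structure of symmetric Beltrami flows on compact 3-manifolds*, arXiv:2006.14507.

[7] D. Peralta-Salas and M. Vaquero, *Beltrami fields with Morse proportionality factor*, arXiv:2312.10511.

[8] N. Sato and K. Abe, *Admissible invariant-torus foliations for steady Euler flows*, arXiv:2608.11547.
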